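\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{Endpoint regularity for stochastic partial differential
equations with nonlinear multiplicative trace class noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider semilinear parabolic stochastic partial differential equations whose diffusion coefficient is Lipschitz continuous on the state space and grows linearly on the domain of the $\alpha$-th power of the linear part. We determine when the solution lies in the domain of the power $\alpha+\frac12$ at every time. Under a square function estimate, which is necessary, this holds with uniformly bounded moments for $\alpha\le\frac12$ and with a sharp logarithmic singularity at time zero for $\frac12<\alpha<1$. It fails in general for $\alpha\ge1$. The case $\alpha=\frac12$ gives $H^2$-regularity for stochastic heat equations with Lipschitz nonlinearities.\\ \ \\
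{\bf Key words:} stochastic partial differential equations, optimal regularity, nonlinear multiplicative noise, Brownian scaling\\ \ \\
{\bf AMS subject classification:} 60H15, 35R60, 35B65
\end{abstract}

\section{Introduction}\label{sec:intro}

This article is concerned with the exact amount of spatial regularity that the solution of a semilinear stochastic partial differential equation (SPDE) has at a given time. Write $V_r$ for the domain of the $r$-th fractional power of the linear part of the equation. A.~Jentzen \& M.~R\"ockner \cite{jr12} proved that if the diffusion coefficient is Lipschitz continuous on $V_0$ and grows linearly on $V_\alpha$ for some $\alpha<\frac12$, then the solution has bounded moments in $V_\gamma$ for every $\gamma<\alpha+\frac12$. For additive noise and a self-adjoint linear part the best exponent is $\gamma=\alpha+\frac12$, and it is attained for every $\alpha\ge0$. It is natural to expect the same for nonlinear noise. We determine the range of $\alpha$ in which this is true.

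We begin with a concrete case. Let $T\in(0,\infty)$, let $H=L^2(0,1)$ and let $f,b\colon[0,1]\times\R\to\R$ be Lipschitz continuous with $b(0,0)=b(1,0)=0$. Let $W_t(x)=\sum_{j\ge1}j^{-\rho/2}\sqrt2\cos(j\pi x)\,w^j_t$ with independent Brownian motions $w^j$ and $\rho>3$. Consider
\begin{equation}\label{eq:heat}
 dX_t(x)=\Big[\frac{\partial^2}{\partial x^2}X_t(x)+f(x,X_t(x))\Big]dt+b(x,X_t(x))\,dW_t(x)
\end{equation}
with $X_t(0)=X_t(1)=0$ and a deterministic initial value in $V_1=H^2\cap H^1_0$. The diffusion coefficient grows linearly on $V_{1/2}=H^1_0$, and the result of \cite{jr12} applies to all $\gamma<1$. We obtain
\begin{equation}\label{eq:H2}
 \sup_{t\in[0,T]}\E\big[\|X_t\|_{H^2}^p\big]<\infty
\end{equation}
for all $p\in[2,\infty)$. For general equations the answer at the endpoint $\gamma=\alpha+\frac12$ has three regimes (see Theorems~\ref{thm:main} and~\ref{thm:sharp}):
\begin{itemize}
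\item for $0\le\alpha\le\frac12$ the moments of $\|X_t\|_{V_\gamma}$ are bounded on $[0,T]$;
\item for $\frac12<\alpha<1$ the norm $\|X_t\|_{L^p(\Omega;V_\gamma)}$ is finite for every $t$ and is $O(\sqrt{\log(1/t)})$ as $t\to0$, and this rate is attained by an equation with $X_0=0$;
\item for $\alpha\ge1$ it can happen that $X_T\notin V_\gamma$ almost surely.
\end{itemize}
The positive statements require a square function estimate for the linear operator, and they are false for every operator which violates it.

The closest earlier result is due to R.~Kruse \& S.~Larsson \cite{kl12}. They reached the endpoint for $\alpha<\frac12$ and self-adjoint operators with compact inverse, and they proved continuity in time with respect to the endpoint norm for $\alpha=0$. J.~Hong \& Z.~Liu \cite{hl19} admit every $\alpha\ge0$ and study sample path regularity below the endpoint. Stochastic maximal regularity (see J.~van Neerven et al.\ \cite{nvw12}) yields $X_t\in V_{\alpha+1/2}$ for almost every $t$, but not for a prescribed $t$. A statement for the limiting case $\gamma=1$ appears in Lemma~1 of A.~Tambue \& J.~D.~Mukam \cite{tm17}, where its proof is not written out. More recently, J.~N.~Naik \& L.~P.~Tripathi \cite[Section~1]{nt26} describe $V_1$ as a barrier which is not reached for multiplicative noise under Lipschitz and linear growth assumptions. Theorem~\ref{thm:main} shows that autonomous equations do reach $V_1$. For them the barrier lies at $V_{3/2}$.

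To explain the method, let $p=2$ and $\gamma=\alpha+\frac12$, and denote the linear part by $A$ and the diffusion coefficient by $B$. By It\^o's isometry one has to bound
\begin{equation}\label{eq:ito}
 \int_0^t\E\Big[\big\|(-A)^\gamma e^{Au}B(X_{t-u})\big\|_{HS}^2\Big]\,du .
\end{equation}
The integrand is $O(1/u)$, which just fails to be integrable. The idea of Kruse and Larsson is to replace $X_{t-u}$ by $X_t$. The resulting integral is finite by the square function estimate, and the error is controlled by
\begin{equation}\label{eq:error}
 \int_0^t u^{-1-2\alpha}\,\E\big[\|X_{t-u}-X_t\|_H^2\big]\,du .
\end{equation}
The expectation in \eqref{eq:error} is of order $u$, so this argument stops at $\alpha=\frac12$.

However, \eqref{eq:ito} depends only on the \emph{law} of $X_{t-u}$, and the law is more regular in time than the process. By Brownian scaling, $X_{\theta t}$ is distributed like the solution at time $t$ of an equation whose coefficients are multiplied by $\theta$ and $\sqrt\theta$. That solution is Lipschitz continuous in $\theta$. This is a version in law of the parameter trick for deterministic parabolic equations (see S.~Angenent \cite{a90}). It produces a copy of $X_{t-u}$ whose mean square distance from $X_t$ is $O(u^2/t)$. With this copy the interval $(0,\delta)$ contributes $O(\delta^{2-2\alpha}/t)$ to \eqref{eq:error} when $\alpha<1$, while $(\delta,t)$ contributes $O(\log(t/\delta))$ to \eqref{eq:ito}. Optimizing in $\delta$ gives the first two regimes. For $p>2$ the joint law at different times matters, and we rescale the whole past of the solution (see Lemma~\ref{lem:key}). In the counterexamples the diffusion coefficient reads the current time off the solution and excites one frequency after another.

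Section~\ref{sec:setting} lists the assumptions and Section~\ref{sec:main} states the results. Section~\ref{sec:examples} contains applications and the counterexamples which prove Theorem~\ref{thm:sharp}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Setting and assumptions}\label{sec:setting}

Fix $T\in(0,\infty)$, a probability space $(\Omega,\mathcal F,\PP)$ with a normal filtration $(\mathcal F_t)_{t\in[0,T]}$, and separable real Hilbert spaces $H$ and $U$. Let $W$ be a $U$-valued $(\mathcal F_t)$-Wiener process with trace class covariance operator $Q$. We put $U_0=Q^{1/2}(U)$ with its usual inner product and write $HS(\cdot,\cdot)$ for spaces of Hilbert--Schmidt operators. We also fix
\[
 \alpha\in[0,\infty),\qquad \gamma=\alpha+\tfrac12,\qquad \beta\in[0,\tfrac12],\qquad p\in[2,\infty),\qquad c\in[0,\infty).
\]

\begin{assumption}[Linear operator $A$]\label{ass:A}
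The operator $A\colon D(A)\subset H\to H$ is the generator of an analytic $C_0$-semigroup $(e^{At})_{t\ge0}$.
\end{assumption}

Choose $\eta\ge0$ larger than the real part of every point of the spectrum of $A$, and put
\[
 \Lambda=\eta-A,\qquad S_t=e^{-\eta t}e^{At}.
\]
The semigroup $S$ is exponentially stable, and we set $M=\sup_{t\ge0}\|S_t\|_{L(H)}$. For $r\in\R$ let $\|v\|_{V_r}=\|\Lambda^rv\|_H$. The space $V_r$ is $D(\Lambda^r)$ if $r\ge0$ and the completion of $H$ in this norm if $r<0$. We say that $A$ satisfies the \emph{square function estimate} if there is a constant $C$ with
\begin{equation}\label{eq:SF}
 \int_0^\infty\|\Lambda^{1/2}S_uv\|_H^2\,du\le C\|v\|_H^2\qquad\text{for all }v\in H.
\end{equation}
For self-adjoint $A$ this follows from the spectral theorem. It holds for both $A$ and $A^*$ if and only if $\Lambda$ has a bounded $H^\infty$-calculus \cite{m86}, as is the case for operators defined by coercive forms. The estimate for $A$ alone is strictly weaker, but it does not follow from Assumption~\ref{ass:A} (see \cite{lm03}).

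\begin{assumption}[Drift term $F$]\label{ass:F}
The mapping $F\colon H\to V_{-\beta}$ is globally Lipschitz continuous. It maps $V_\alpha$ into $V_{\alpha-1/2}$, and $\|F(v)\|_{V_{\alpha-1/2}}\le c(1+\|v\|_{V_\alpha})$ for all $v\in V_\alpha$.
\end{assumption}

If $\alpha+\beta\le\frac12$, the growth condition follows from the Lipschitz continuity. The drift terms of \cite{jr12} correspond to $\beta=0$ and those of \cite{kl12} to $\beta=\frac12-\alpha$.

\begin{assumption}[Diffusion term $B$]\label{ass:B}
The mapping $B\colon H\to HS(U_0,H)$ is globally Lipschitz continuous. It maps $V_\alpha$ into $HS(U_0,V_\alpha)$, and $\|B(v)\|_{HS(U_0,V_\alpha)}\le c(1+\|v\|_{V_\alpha})$ for all $v\in V_\alpha$.
\end{assumption}

\begin{assumption}[Initial value $\xi$]\label{ass:xi}
The random variable $\xi\colon\Omega\to V_\gamma$ is $\mathcal F_0$-measurable and $N:=1+\|\xi\|_{L^p(\Omega;V_\gamma)}$ is finite.
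\end{assumption}

\section{Main results}\label{sec:main}

For $t\in(0,T]$ put $\ell(t)=1$ if $\alpha\le\frac12$ and $\ell(t)=\sqrt{1+\log(T/t)}$ if $\alpha>\frac12$.

\begin{theorem}[Endpoint regularity of the solution]\label{thm:main}
Under Assumptions~\ref{ass:A}--\ref{ass:xi} there is a predictable process $X\colon[0,T]\times\Omega\to H$, unique up to modifications, such that $\sup_{t\in[0,T]}\E[\|X_t\|_H^p]<\infty$ and
\begin{equation}\label{eq:SPDE}
 X_t=e^{At}\xi+\int_0^te^{A(t-s)}F(X_s)\,ds+\int_0^te^{A(t-s)}B(X_s)\,dW_s
\end{equation}
$\PP$-a.s.\ for every $t\in[0,T]$.
\begin{itemize}
\item[\rm(i)] For every $r\in[0,\gamma)$ we have $X\in C^{\min(\gamma-r,1/2)}([0,T],L^p(\Omega;V_r))$.
\end{itemize}
Suppose in addition that $\alpha<1$ and that $A$ satisfies \eqref{eq:SF}. If $\alpha+\beta\ge1$, suppose that $A^*$ satisfies \eqref{eq:SF} as well. Then the following holds.
\begin{itemize}
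\item[\rm(ii)] There is a constant $C$, independent of $\xi$, such that for every $t\in(0,T]$ we have $\PP[X_t\in V_\gamma]=1$ and
\begin{equation}\label{eq:mainbound}
 \|X_t\|_{L^p(\Omega;V_\gamma)}\le C\,\ell(t)\big(1+\|\xi\|_{L^p(\Omega;V_\gamma)}\big).
\end{equation}
\item[\rm(iii)] If $F\colon V_\alpha\to V_{\alpha-1/2}$ and $B\colon V_\alpha\to HS(U_0,V_\alpha)$ are continuous, then $t\mapsto X_t\in L^p(\Omega;V_\gamma)$ is continuous on $(0,T]$, and on $[0,T]$ if $\alpha\le\frac12$.
\end{itemize}
\end{theorem}

The condition on $A^*$ is void for the drift terms of \cite{jr12} and \cite{kl12}. The next theorem shows that the remaining hypotheses of (ii) and (iii), and the factor $\ell(t)$, cannot be removed.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $Q\neq0$.
\begin{itemize}
\item[\rm(a)] Let $A$ satisfy Assumption~\ref{ass:A} but not \eqref{eq:SF}, let $F=-\eta I$ and let $\xi=0$. For every $\alpha\ge0$ there is a constant $B\in HS(U_0,V_\alpha)$ such that $\PP[X_t\in V_\gamma]=0$ for all $t\in(0,T]$.
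\end{itemize}
Now let $A$ be the Dirichlet Laplacian on $H=L^2(0,1)$, let $\eta=0$ and let $F=0$. In each of the following cases there are a deterministic $\xi\in\bigcap_{r\ge0}V_r$ and a mapping $B$ satisfying Assumption~\ref{ass:B} with the stated properties.
\begin{itemize}
\item[\rm(b)] For $\alpha\ge1$: the mapping $B\colon H\to HS(U_0,V_\alpha)$ is bounded and continuous, and $\PP[X_T\in V_\gamma]=0$.
\item[\rm(c)] For $\frac12<\alpha<1$ and $Q$ of infinite rank:
\[
 \limsup_{t\searrow0}\frac{\E[\|X_t\|_{V_\gamma}^2]}{\log(1/t)}>0 .
\]
There is also an example in which $B\colon H\to HS(U_0,V_\alpha)$ is bounded and continuous and $\limsup_{t\searrow0}\E[\|X_t\|_{V_\gamma}^2]=\infty$.
\item[\rm(d)] For $0<\alpha<1$ and a given $t_0\in[0,T)$: the mapping $t\mapsto X_t\in L^2(\Omega;V_\gamma)$ is discontinuous at $t_0$.
\end{itemize}
\end{theorem}

We add three comments. First, in the situation of (ii) the process $X\mathbf 1_{\{X\in V_\gamma\}}$ is a predictable $V_\gamma$-valued modification of $X$. The exponent $\gamma$ cannot be increased, even for additive noise (cf.\ \cite{kl12}).

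Second, part (ii) has a version for arbitrary analytic semigroups. If $\alpha+\beta<1$, its proof uses \eqref{eq:SF} only through the inequality
\begin{equation}\label{eq:frozen}
 \int_0^\infty\|S_uB(v)\|_{HS(U_0,V_\gamma)}^2\,du\le C\big(1+\|v\|_{V_\alpha}\big)^2,\qquad v\in V_\alpha .
\end{equation}
So \eqref{eq:mainbound} holds for every $A$ as in Assumption~\ref{ass:A} if $\alpha+\beta<1$ and \eqref{eq:frozen} is satisfied. Condition \eqref{eq:frozen} says that the Ornstein--Uhlenbeck processes with the frozen coefficients $B(v)$ have the regularity in question.

Third, two side questions are not settled here: whether the logarithm is needed for finite dimensional noise, and whether the condition on $A^*$ is needed for drift terms with $\alpha+\beta\ge1$.

\section{Examples}\label{sec:examples}

We first give two applications of Theorem~\ref{thm:main}. In both, $H=U=L^2(\mathcal O)$ with $\mathcal O=(0,1)^d$, the operator $A$ is the Dirichlet Laplacian and $\eta=0$. Thus \eqref{eq:SF} holds for $A=A^*$, and $V_{-1/2}=H^{-1}$, $V_{1/2}=H^1_0$, $V_1=H^2\cap H^1_0$. We denote the nonzero eigenvalues of $Q$ by $\mu_j$ and corresponding orthonormal eigenfunctions by $g_j$.

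\subsection{$H^2$-regularity for Lipschitz nonlinearities}\label{sec:ex1}

Let $f\colon\mathcal O\times\R\to\R$ be measurable and uniformly Lipschitz continuous in its second argument, with $f(\cdot,0)\in H$. Let $\chi\colon\R\to\R^d$ and $b\colon\overline{\mathcal O}\times\R\to\R$ be Lipschitz continuous. Assume that
\[
 \sum\nolimits_j\mu_j\|g_j\|_{W^{1,\infty}}^2<\infty
 \qquad\text{and}\qquad
 b(\cdot,0)\,g_j=0\ \text{ on }\partial\mathcal O\text{ for all }j,
\]
and consider
\[
 dX_t=\big[\Delta X_t+\operatorname{div}\chi(X_t)+f(\cdot,X_t)\big]dt+b(\cdot,X_t)\,dW_t
\]
with Dirichlet boundary conditions. We check the assumptions with $\alpha=\beta=\frac12$.

The drift $F(v)=\operatorname{div}\chi(v)+f(\cdot,v)$ is Lipschitz continuous from $H$ to $H^{-1}$, and $\|F(v)\|_H\le C(1+\|v\|_{H^1_0})$ by the chain rule. The mapping $B$ defined by $B(v)g=b(\cdot,v)g$ is Lipschitz continuous from $H$ to $HS(U_0,H)$ because $\sum_j\mu_j\|g_j\|_{L^\infty}^2<\infty$. For $v\in C_c^\infty(\mathcal O)$ the function $b(\cdot,v)g_j$ is Lipschitz continuous and vanishes on $\partial\mathcal O$, and $|\nabla[b(\cdot,v)]|\le C(1+|\nabla v|)$. Hence $b(\cdot,v)g_j\in H^1_0$ and
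\[
 \|b(\cdot,v)g_j\|_{H^1_0}\le C\|g_j\|_{W^{1,\infty}}\big(1+\|v\|_{H^1_0}\big).
\]
By density and weak compactness this extends to all $v\in H^1_0$, and Assumption~\ref{ass:B} follows by summation over $j$.

Theorem~\ref{thm:main} therefore gives \eqref{eq:H2} whenever $\xi\in L^p(\Omega;H^2\cap H^1_0)$. This covers equation \eqref{eq:heat}. Moreover, composition with a Lipschitz function $\R\to\R$ is continuous on $H^1(\mathcal O)$ by a theorem of M.~Marcus \& V.~J.~Mizel \cite{mm79}. So if $b$ does not depend on $x$, we even obtain $X\in C([0,T],L^p(\Omega;H^2))$.

\subsection{Regularity beyond $H^2$}

Let $d=1$ and $\frac12<\alpha<\frac34$, assume that $\sum_j\mu_j\|g_j\|^2_{H^{2\alpha}}<\infty$, and consider $dX_t=\Delta X_t\,dt+|X_t|\,dW_t$. Here $V_\alpha=H^{2\alpha}\cap H^1_0$, and $H^{2\alpha}$ is an algebra which embeds into $L^\infty$. G.~Bourdaud \& Y.~Meyer \cite{bm91} proved that $\|\,|v|\,\|_{H^s}\le C\|v\|_{H^s}$ for $0<s<\frac32$. Thus Assumption~\ref{ass:B} holds. For $\xi$ as in Assumption~\ref{ass:xi} we conclude that $X_t\in L^p(\Omega;H^{2\alpha+1})$ for every $t\in[0,T]$.

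\subsection{Necessity of the square function estimate}

The rest of this section is the proof of Theorem~\ref{thm:sharp}. Fix a unit vector $z_0\in U_0$. If $Q$ has infinite rank, extend it to an orthonormal sequence $(z_n)_{n\ge0}$ in $U_0$. For $v\in H$ let $v\otimes z_n$ be the operator $z\mapsto\langle z_n,z\rangle_{U_0}v$. Then $\int(v_s\otimes z_n)\,dW_s=\int v_s\,dw^n_s$ with independent standard Brownian motions $w^n$.

Suppose that \eqref{eq:SF} fails. By the uniform boundedness principle there is $v\in H$ for which the integral in \eqref{eq:SF} is infinite. The integrand decays exponentially as $u\to\infty$, so the integral over $(0,t)$ is infinite for every $t>0$. Let $B=\Lambda^{-\alpha}v\otimes z_0$. The solution is the centered Gaussian process $X_t=\int_0^tS_{t-s}\Lambda^{-\alpha}v\,dw^0_s$. If $\PP[X_t\in V_\gamma]>0$ for some $t>0$, then $\E[\|X_t\|^2_{V_\gamma}]<\infty$ by the Gaussian zero-one law and Fernique's theorem. But then
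\[
 \int_h^{t+h}\|\Lambda^{1/2}S_uv\|_H^2\,du=\E\big[\|S_hX_t\|^2_{V_\gamma}\big]\le M^2\,\E\big[\|X_t\|_{V_\gamma}^2\big]
\]
for all $h>0$, a contradiction. This proves (a).

\subsection{Failure of the endpoint for $\alpha\ge1$}\label{sec:fail}

For (b)--(d) let $e_n(x)=\sqrt2\sin(n\pi x)$ and $\lambda_n=\pi^2n^2$, so that $\|v\|_{V_r}^2=\sum_n\lambda_n^{2r}\langle v,e_n\rangle_H^2$. The function $\varphi(y)=\max(0,\min(y-1,1,4-y))$ has Lipschitz constant $1$, equals $1$ on $[2,3]$ and vanishes outside $(1,4)$. For $k\in\N$ put
\[
 \phi_k(y)=4^{-\alpha k}\varphi(4^ky)\,e_{2^k},\qquad y\in\R.
\]
These functions are nonzero on the disjoint intervals $(4^{-k},4^{1-k})$, and $\|\phi_k(y)\|_{V_\alpha}\le\pi^{2\alpha}$. As a mapping into $H$, the function $\phi_k$ has Lipschitz constant $4^{(1-\alpha)k}$. Since the intervals are disjoint, the Lipschitz constant of a sum of multiples of the $\phi_k$ is the supremum of the Lipschitz constants of its terms.

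Let $\xi=e_1$ and define the Lipschitz continuous function
\begin{equation}\label{eq:clock}
 \tau(v)=-\pi^{-2}\log\max\big(\langle v,e_1\rangle_H,\,e^{-\pi^2T}\big),\qquad v\in H.
\end{equation}
If the range of every $B(v)$ is orthogonal to $e_1$, then $\langle X_t,e_1\rangle_H=e^{-\pi^2t}$ and so $\tau(X_t)=t$.

Now let $\alpha\ge1$ and put
\[
 \psi=\sum_{k\ge1}k^{-1/2}\phi_k,\qquad B(v)=\psi(T-\tau(v))\otimes z_0 .
\]
Then $\psi\colon\R\to H$ is Lipschitz continuous. The series converges uniformly in $V_\alpha$, so $B\colon H\to HS(U_0,V_\alpha)$ is bounded and continuous. For the indices $k$ with $4^{1-k}\le T$ the random variables $\lambda_{2^k}^\gamma\langle X_T,e_{2^k}\rangle_H$ are Wiener integrals over disjoint intervals. Hence they are independent centered Gaussian variables, with variances
\[
 \frac{(\pi^24^k)^{2\gamma}}{k\,4^{2\alpha k}}\int_0^Te^{-2\pi^24^ku}\varphi(4^ku)^2\,du
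 =\frac{\pi^{4\gamma}}{k}\int_1^4e^{-2\pi^2y}\varphi(y)^2\,dy .
\]
The variances are not summable, so the sum of the squares of these variables diverges almost surely. This proves (b).

\begin{remark}
For $\alpha=\frac12$ the function $\psi$ is continuous in $V_{1/2}$ and $\frac12$-H\"older continuous in $H$. The same computation shows that $\int_0^TS_{T-s}\psi(T-s)\,dw^0_s\notin V_1$ almost surely. Thus \eqref{eq:H2} cannot be deduced from the spatial regularity and the $\frac12$-H\"older continuity of the integrand $B(X_s)$ alone.
\end{remark}

\subsection{Sharpness of the logarithm}

Let $\frac12<\alpha<1$ and $\xi=0$. We replace $\tau$ by empirical variances of many independent modes. Fix an integer $R$ with $R(\alpha-\frac12)\ge11$; in particular $R>22$. For $j\in\N$ put $t_j=4^{-Rj}$, $m_j=4^{3j}$ and
\[
 \tau_j(v)=\frac1{m_j}\sum_{n=1}^{m_j}n^6\langle v,e_{2n-1}\rangle_H^2,
 \qquad
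 \Psi_j(v)=\sum_{k=Rj+2}^{Rj+j+1}\phi_k\big(t_j-\tau_j(v)\big).
\]
With numbers $a_j\in(0,1]$ to be chosen below, let
\[
 B(v)=\sum_{n\ge1}n^{-3}e_{2n-1}\otimes z_n+\sum_{j\ge1}a_j\Psi_j(v)\otimes z_0 .
\]

We first verify Assumption~\ref{ass:B}. The first sum is a fixed element of $HS(U_0,V_1)$. If $\Psi_i(v)\neq0$, then $\frac34t_i<\tau_i(v)<t_i$. For $j>i$ this gives
\[
 \tau_j(v)\ge\frac{m_i}{m_j}\tau_i(v)>\tfrac34\,4^{(R-3)(j-i)}t_j>t_j,
\]
so $\Psi_j(v)=0$. Hence at most one term of the second sum is nonzero at each $v$. It follows that $B\colon H\to HS(U_0,V_\alpha)$ is bounded, and that it is continuous if $a_j\to0$. Next, $\sqrt{\tau_j}$ is a seminorm bounded by $m_j^3\|\cdot\|_H$. The function $y\mapsto\sum_{k=Rj+2}^{Rj+j+1}\phi_k(t_j-y^2)$ vanishes for $|y|\ge\sqrt{t_j}$. Therefore the Lipschitz constant of $\Psi_j\colon H\to H$ is at most
\[
 m_j^3\cdot2\sqrt{t_j}\cdot4^{(1-\alpha)(Rj+j+1)}\le2\cdot4^{10j-(\alpha-1/2)Rj}\le2\cdot4^{-j}.
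\]
These numbers are summable, so Assumption~\ref{ass:B} holds.

The $\Psi_j$ take values in the span of the even modes. Hence
\[
 n^3\langle X_s,e_{2n-1}\rangle_H=\int_0^se^{-\lambda_{2n-1}(s-r)}\,dw^n_r,\qquad n\in\N,
\]
are independent centered Gaussian variables with variances in $[s-40n^2s^2,s]$. Let $j\ge6$ be so large that $t_j\le T$. For $s\le t_j$ we obtain
\[
 \E\big[|\tau_j(X_s)-s|^2\big]\le\frac{2s^2}{m_j}+(40m_j^2s^2)^2\le3\cdot4^{-3j}t_j^2,
\]
and Chebyshev's inequality yields
\begin{equation}\label{eq:cheb}
 \PP\big[|\tau_j(X_s)-s|\le4^{-j-2}t_j\big]\ge1-3\cdot4^{4-j}\ge\tfrac12 .
\end{equation}
Let $Rj+2\le k\le Rj+j+1$ and $4^ku\in[\frac94,\frac{11}4]$. Then $u<t_j$ and $4^{-j-2}t_j\le4^{-k-1}$. On the event in \eqref{eq:cheb} with $s=t_j-u$ we thus have $4^k(t_j-\tau_j(X_s))\in[2,3]$, and so $B(X_s)z_0=a_j4^{-\alpha k}e_{2^k}$. By It\^o's isometry,
\begin{align*}
 \lambda_{2^k}^{2\gamma}\,\E\big[\langle X_{t_j},e_{2^k}\rangle_H^2\big]
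 &=\lambda_{2^k}^{2\gamma}\int_0^{t_j}e^{-2\pi^24^ku}\,\E\big[\langle B(X_{t_j-u})z_0,e_{2^k}\rangle_H^2\big]\,du\\
 &\ge\tfrac14e^{-6\pi^2}a_j^2 .
\end{align*}
Summing over the $j$ admissible values of $k$ gives
\[
 \E\big[\|X_{t_j}\|_{V_\gamma}^2\big]\ge\tfrac14e^{-6\pi^2}a_j^2\,j=\frac{e^{-6\pi^2}a_j^2}{4R\log4}\,\log(1/t_j).
\]
The choices $a_j=1$ and $a_j=j^{-1/4}$ prove the two assertions of (c).

\subsection{Discontinuity in the endpoint norm}

Let $0<\alpha<1$ and $\xi=e_1$, and let $\tau$ be as in \eqref{eq:clock}. Choose integers $2\le n_1<n_2<\dots$ with $\lambda_{n_k}^\alpha\ge4^k$ and put
\[
 B(v)=\sum_{k\ge1}\lambda_{n_k}^{-\alpha}\,\varphi\big(4^k(\tau(v)-t_0)\big)\,e_{n_k}\otimes z_0 .
\]
As in Subsection~\ref{sec:fail}, the mapping $B$ is Lipschitz continuous into $HS(U_0,H)$ and bounded in $HS(U_0,V_\alpha)$, and $\tau(X_t)=t$. We have $\langle X_{t_0},e_{n_k}\rangle_H=0$ and $\lambda_{n_k}\ge4^k$. For $s_k=t_0+3\cdot4^{-k}$ and large $k$, the mode $e_{n_k}$ alone gives
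\[
 \E\big[\|X_{s_k}-X_{t_0}\|^2_{V_\gamma}\big]\ge\lambda_{n_k}\int_0^{4^{-k}}e^{-2\lambda_{n_k}u}\,du\ge\frac{1-e^{-2}}2 .
\]
This proves (d) and completes the proof of Theorem~\ref{thm:sharp}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section $C$ denotes constants which may depend on $T$, $A$, $\eta$, the Lipschitz and growth constants, and the fixed exponents. They do not depend on $\xi$, on time variables, or on the parameters $\theta,\eps,\kappa$ below. For $r\ge0$ we put $\|v\|_{V_r}=\infty$ if $v\in H\setminus V_r$. Closed balls of $V_r$ are weakly compact, so $\|\cdot\|_{V_r}$ is lower semicontinuous on $H$. As in \cite{jr12}, Kuratowski's theorem shows that $F\colon V_\alpha\to V_{\alpha-1/2}$ and $B\colon V_\alpha\to HS(U_0,V_\alpha)$ are Borel measurable.

Let $\mathcal V$ be the Banach space of predictable $H$-valued processes $Y$, identified up to modifications, with $\sup_{t\in[0,T]}\|Y_t\|_{L^p(\Omega;H)}<\infty$. By the identity $e^{At}-S_t=\eta\int_0^te^{A(t-s)}S_s\,ds$ and the stochastic Fubini theorem, a process in $\mathcal V$ solves \eqref{eq:SPDE} if and only if it solves \eqref{eq:SPDE} with $S_t$ and $F+\eta I$ in place of $e^{At}$ and $F$. All hypotheses on $F$ carry over to $F+\eta I$, and we denote this mapping by $F$ from now on.

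We use the Burkholder--Davis--Gundy inequality in the form
\begin{equation}\label{eq:BDG}
 \Big\|\int_0^t\Theta_s\,dW_s\Big\|^2_{L^p(\Omega;V_r)}\le C\,\Big\|\int_0^t\|\Theta_s\|^2_{HS(U_0,V_r)}\,ds\Big\|_{L^{p/2}(\Omega)}
\end{equation}
for predictable $\Theta$ (see Lemma~7.2 in \cite{dz92}), often followed by Minkowski's inequality. We also need some standard semigroup bounds. The first two are in Theorem~2.6.13 of \cite{p83}, and the third follows from them.

\begin{lemma}\label{lem:sg}
Let $\rho\ge0$ and $\nu\in[0,1]$. Then for all $u,h>0$
\begin{gather*}
 \|\Lambda^\rho S_u\|_{L(H)}\le Cu^{-\rho},\qquad\|\Lambda^{-\nu}(S_h-I)\|_{L(H)}\le Ch^\nu,\\
 \|\Lambda^\rho(S_{u+h}-S_u)\|_{L(H)}\le Cu^{-\rho}\min(1,h/u).
\end{gather*}
\end{lemma}

For $\theta\in[\frac12,1]$ and $Y\in\mathcal V$ define
\[
 (\Phi_\theta Y)_t=S_{\theta t}\xi+\theta\int_0^tS_{\theta(t-s)}F(Y_s)\,ds+\sqrt\theta\int_0^tS_{\theta(t-s)}B(Y_s)\,dW_s .
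\]
The solutions of \eqref{eq:SPDE} are the fixed points of $\Phi_1$. The next lemma is proved along the lines of \cite{jr12,hl19}.

\begin{lemma}\label{lem:exist}
For every $\theta\in[\frac12,1]$ the mapping $\Phi_\theta$ has a unique fixed point $Y^\theta$ in $\mathcal V$. The process $X=Y^1$ satisfies $\sup_{t\in[0,T]}\|X_t\|_{L^p(\Omega;V_\alpha)}\le CN$ and
\begin{equation}\label{eq:holder}
 \|X_t-X_s\|_{L^p(\Omega;V_r)}\le CN|t-s|^{\min(\gamma-r,1/2)}
\end{equation}
for every $r\in[0,\gamma)$ and all $s,t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $\sigma\in\{0,\alpha\}$, $\nu\in(0,\frac12]$ and $Y\in\mathcal V$, and suppose that $R:=1+\sup_t\|Y_t\|_{L^p(\Omega;V_\sigma)}$ is finite. Then $F(Y_t)$ is bounded by $CR$ in $L^p(\Omega;V_{\sigma-1/2})$, and $B(Y_t)$ is bounded by $CR$ in $L^p(\Omega;HS(U_0,V_\sigma))$. We split the integrals in $(\Phi_\theta Y)_{t+h}$ at time $t$. Lemma~\ref{lem:sg} and \eqref{eq:BDG} then give
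\begin{equation}\label{eq:incr}
\begin{split}
 &\|(\Phi_\theta Y)_{t+h}-(\Phi_\theta Y)_t\|_{L^p(\Omega;V_{\sigma+1/2-\nu})}\\
 &\quad\le CNh^\nu+CR\int_0^\infty u^{\nu-1}\min(1,h/u)\,du\\
 &\qquad+CR\Big(\int_0^\infty u^{2\nu-1}\min(1,h/u)^2\,du\Big)^{1/2}
 \le C(N+R)h^\nu .
\end{split}
\end{equation}
In particular, $\Phi_\theta Y$ is adapted and continuous in $L^p(\Omega;H)$ for every $Y\in\mathcal V$. So it has a predictable modification (Proposition~3.6 in \cite{dz92}), and $\Phi_\theta$ maps $\mathcal V$ into itself.

For $\mu>0$ put $|Y|_{\sigma,t}=\sup_{s\le t}e^{-\mu s}\|Y_s\|_{L^p(\Omega;V_\sigma)}$. The mapping $F$ is Lipschitz continuous from $H$ to $V_{-1/2}$, and $\int_0^\infty u^{-1/2}e^{-\mu u}\,du$ and $\int_0^\infty e^{-2\mu u}\,du$ tend to zero as $\mu\to\infty$. By Lemma~\ref{lem:sg} and \eqref{eq:BDG} we can thus fix $\mu$, independently of $\theta$, $t$ and $\xi$, such that
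\begin{equation}\label{eq:contr}
 |\Phi_\theta Y-\Phi_\theta\tilde Y|_{0,t}\le\tfrac12|Y-\tilde Y|_{0,t},
 \qquad
 |\Phi_\theta Y|_{\alpha,T}\le CN+\tfrac12|Y|_{\alpha,T}
\end{equation}
for all $Y,\tilde Y\in\mathcal V$ and $t\in[0,T]$. The first inequality gives the unique fixed point. By the second, the Picard iterates starting from $0$ satisfy $|\cdot|_{\alpha,T}\le2CN$. This bound passes to their limit by lower semicontinuity and Fatou's lemma. Finally, \eqref{eq:incr} with $\sigma=\alpha$ and $\nu=\gamma-r$ yields \eqref{eq:holder} for $r\in[\alpha,\gamma)$. The case $r<\alpha$ follows from the case $r=\alpha$.
\end{proof}

We now compare the solution with its rescaled copies.

\begin{lemma}\label{lem:scale}
Let $\theta\in[\frac12,1]$. The processes $(Y^\theta_r)_{r\in[0,T]}$ and $(X_{\theta r})_{r\in[0,T]}$ have the same finite dimensional distributions, and for all $t\in[0,T]$
\begin{equation}\label{eq:scale}
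 \sup_{r\in[0,t]}\|Y^\theta_r-X_r\|_{L^p(\Omega;H)}\le CN(1-\theta)\sqrt t .
\end{equation}
\end{lemma}

\begin{proof}
The process $\tilde W_r=\theta^{-1/2}W_{\theta r}$ is a Wiener process with covariance $Q$ for the filtration $(\mathcal F_{\theta r})$. A linear change of time shows that $(X_{\theta r})$ solves the fixed point equation of $\Phi_\theta$ with $\tilde W$ in place of $W$. Both Wiener processes are independent of $\xi$, so $(\xi,\tilde W)$ and $(\xi,W)$ have the same law. This law determines the finite dimensional distributions of the Picard iterates and hence of their limit. This proves the first assertion.

By Lemma~\ref{lem:sg} we have
\begin{gather*}
 \|(S_{\theta r}-S_r)\xi\|_H\le\int_{\theta r}^r\|\Lambda^{1/2}S_u\|_{L(H)}\,du\;\|\xi\|_{V_{1/2}}\le C(1-\theta)\sqrt r\,\|\xi\|_{V_\gamma},\\
 \|\Lambda^{1/2}(\theta S_{\theta u}-S_u)\|_{L(H)}\le C(1-\theta)u^{-1/2},\qquad
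 \|\sqrt\theta S_{\theta u}-S_u\|_{L(H)}\le C(1-\theta).
\end{gather*}
Applying these bounds to the three terms of $\Phi_\theta X-\Phi_1X$ gives $|\Phi_\theta X-X|_{0,t}\le CN(1-\theta)\sqrt t$. By \eqref{eq:contr},
\[
 |Y^\theta-X|_{0,t}\le\tfrac12|Y^\theta-X|_{0,t}+|\Phi_\theta X-X|_{0,t},
\]
and \eqref{eq:scale} follows.
\end{proof}

The next lemma is the core of the proof. Put $q=p/2$, write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and let $K_u=\Lambda^\gamma S_{u/2}$. Let $E$ be a separable Hilbert space, write $\|\cdot\|_{HS}$ for the norm of $HS(E,H)$, and let $G\colon H\to HS(E,H)$ be Lipschitz continuous. For $0<\eps\le t\le T$ define
\begin{align*}
 J_G(t,\eps)&=\Big\|\int_0^\eps\|K_uG(X_{t-u})\|_{HS}^2\,du\Big\|_q,\\
 \Gamma_G(\eps)&=\sup_{s\in[0,T]}\Big\|\int_0^\eps\|K_uG(X_s)\|_{HS}^2\,du\Big\|_q .
\end{align*}
In $\Gamma_G$ the argument of $G$ does not depend on the variable of integration.

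\begin{lemma}\label{lem:key}
Let $\alpha<1$. For all $0<\eps\le t\le T$ and $\kappa\in(0,\frac12]$,
\begin{equation}\label{eq:key}
 J_G(t,\eps)\le C\,\Gamma_G(\eps)\log(1/\kappa)+CN^2\,\frac{(\kappa\eps)^{2-2\alpha}}t .
\end{equation}
The constant depends on $G$ only through a bound for its Lipschitz constant.
\end{lemma}

\begin{proof}
Put $\Gamma=\Gamma_G(\eps)$, which we may assume to be finite, and
\[
 \delta=\kappa\eps\le t/2,\qquad\mathcal E=N^2\delta^{2-2\alpha}/t .
\]
By Lemma~\ref{lem:sg} and the semigroup property,
\begin{equation}\label{eq:K}
 \|K_u\|_{L(H)}^2\le Cu^{-1-2\alpha},\qquad\|K_u\Theta\|_{HS}\le M\|K_v\Theta\|_{HS}
\end{equation}
for $0<v\le u$ and $\Theta\in HS(E,H)$. Averaging the square of the second inequality over $v\in(0,u)$ gives
\begin{equation}\label{eq:point}
 \big\|\,\|K_uG(X_s)\|_{HS}^2\big\|_q\le M^2\Gamma/u
\end{equation}
for $u\in(0,\eps]$ and $s\in[0,T]$. So the interval $[\delta,\eps]$ contributes at most $M^2\Gamma\log(1/\kappa)$ to $J_G(t,\eps)$. It remains to prove
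\begin{equation}\label{eq:goal}
 J_G(t,\delta)\le C(\Gamma+\mathcal E).
\end{equation}

\emph{Step 1: regularization.} Replacing $G$ by $S_hG$ with $h>0$ multiplies the Lipschitz constant by at most $M$ and $\Gamma$ by at most $M^2$. By Fatou's lemma it suffices to prove \eqref{eq:goal} for $S_hG$ with a constant independent of $h$. We may therefore assume that $G$ is Lipschitz continuous into $HS(E,V_\gamma)$, provided that we use this only qualitatively. Put
\[
 \zeta_s=\|K_{t-s}G(X_s)\|_{HS}^2,\qquad Z_s=\int_{t-\delta}^s\zeta_r\,dr,\qquad Z=Z_t .
\]
Then $s\mapsto\zeta_s$ is continuous from $[t-\delta,t]$ to $L^q(\Omega)$, and $\|Z\|_q=J_G(t,\delta)$ is finite. The chain rule gives
\begin{equation}\label{eq:chain}
 \E[Z^q]=q\int_0^\delta\E\big[\zeta_{t-u}\,Z_{t-u}^{q-1}\big]\,du .
\end{equation}

\emph{Step 2: rescaling.} Fix $u\in(0,\delta)$ and put $s=t-u$ and $\theta=s/t\in[\frac12,1)$. By Lemma~\ref{lem:scale} and approximation by Riemann sums, the pair $(\zeta_s,Z_s)$ has the same law as the pair
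\[
 \tilde\zeta=\|K_uG(Y^\theta_t)\|_{HS}^2,\qquad
 \tilde Z=\int_{t-\delta}^s\|K_{t-r}G(Y^\theta_{r/\theta})\|_{HS}^2\,dr .
\]
We replace $Y^\theta$ by $X$ in both expressions. For $r\in[t-\delta,s)$ we have $r/\theta\in[t-\delta,t)$ and $t-r\ge t-r/\theta$. Hence \eqref{eq:K} implies
\[
 \int_{t-\delta}^s\|K_{t-r}G(X_{r/\theta})\|_{HS}^2\,dr\le M^2\int_{t-\delta}^s\zeta_{r/\theta}\,dr\le M^2Z .
\]
Together with \eqref{eq:K} and the Lipschitz continuity of $G\colon H\to HS(E,H)$, this yields
\begin{equation}\label{eq:compare}
 \tilde\zeta\le C(k_u+d_u),\qquad\tilde Z\le C(Z+D_u),
\end{equation}
where
\begin{gather*}
 k_u=\|K_uG(X_t)\|_{HS}^2,\qquad d_u=u^{-1-2\alpha}\|Y^\theta_t-X_t\|_H^2,\\
 D_u=\int_{t-\delta}^s(t-r)^{-1-2\alpha}\|Y^\theta_{r/\theta}-X_{r/\theta}\|_H^2\,dr .
\end{gather*}
Since $(1-\theta)^2t=u^2/t$, estimate \eqref{eq:scale} gives
\begin{equation}\label{eq:d}
 \|d_u\|_q\le CN^2u^{1-2\alpha}/t .
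\end{equation}
Moreover $u^2v^{-1-2\alpha}\le u^{1-\alpha}v^{-\alpha}$ for $v\ge u$, so that
\begin{equation}\label{eq:D}
 \|D_u\|_q\le\frac{CN^2}t\int_u^\delta u^2v^{-1-2\alpha}\,dv\le C\mathcal E\,(u/\delta)^{1-\alpha}.
\end{equation}

\emph{Step 3: absorption.} We have $\|\int_0^\delta k_u\,du\|_q\le\Gamma$. Because $\alpha<1$, the integral over $(0,\delta)$ of the right-hand side of \eqref{eq:d} is at most $C\mathcal E$. For $q=1$, estimate \eqref{eq:goal} now follows from \eqref{eq:chain} and \eqref{eq:compare}.

Let $q>1$. By \eqref{eq:compare}, H\"older's inequality, \eqref{eq:point}, \eqref{eq:d} and \eqref{eq:D},
\begin{align*}
 \E\big[\zeta_{t-u}Z_{t-u}^{q-1}\big]
 &\le C\,\E[k_uZ^{q-1}]+C\|k_u\|_q\|D_u\|_q^{q-1}+C\|d_u\|_q\|Z+D_u\|_q^{q-1}\\
 &\le C\,\E[k_uZ^{q-1}]+\frac{C\,\Gamma\mathcal E^{q-1}}u\Big(\frac u\delta\Big)^{(1-\alpha)(q-1)}\\
 &\quad+\frac{CN^2u^{1-2\alpha}}t\big(\|Z\|_q+\mathcal E\big)^{q-1}.
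\end{align*}
We integrate over $u\in(0,\delta)$. The variable $Z$ does not depend on $u$, so the first term gives $C\,\E[Z^{q-1}\int_0^\delta k_u\,du]\le C\,\Gamma\|Z\|_q^{q-1}$. The second term gives $C\,\Gamma\mathcal E^{q-1}$, since $(1-\alpha)(q-1)>0$. Thus \eqref{eq:chain} yields
\[
 \|Z\|_q^q\le C(\Gamma+\mathcal E)\big(\|Z\|_q+\mathcal E\big)^{q-1}.
\]
If $\|Z\|_q\le\mathcal E$, then \eqref{eq:goal} holds. Otherwise we obtain \eqref{eq:goal} on dividing by the finite number $\|Z\|_q^{q-1}$.
\end{proof}

In what follows let $\mathcal T=(0,T]$ if $\alpha\le\frac12$. If $\alpha>\frac12$, let $\mathcal T=[t_0,T]$ with an arbitrary $t_0\in(0,T)$. In both cases $t^{1-2\alpha}$ is bounded on $\mathcal T$.

\begin{lemma}\label{lem:J}
Let $\alpha<1$, let $A$ satisfy \eqref{eq:SF}, and let the Lipschitz continuous mapping $G$ satisfy $\|G(v)\|_{HS(E,V_\alpha)}\le C(1+\|v\|_{V_\alpha})$ for all $v\in V_\alpha$. Then $J_G(t,t)\le CN^2\ell(t)^2$ for all $t\in(0,T]$. If $G\colon V_\alpha\to HS(E,V_\alpha)$ is continuous, then also
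\begin{equation}\label{eq:Jsmall}
 \lim_{\eps\searrow0}\,\sup_{t\in\mathcal T}J_G(t,\min(\eps,t))=0 .
\end{equation}
\end{lemma}

\begin{proof}
Summing \eqref{eq:SF} over an orthonormal basis of $E$ gives
\begin{equation}\label{eq:SFHS}
 \int_0^\infty\|K_u\Theta\|_{HS}^2\,du\le C\|\Theta\|_{HS(E,V_\alpha)}^2 .
\end{equation}
Hence $\Gamma_G(\eps)\le CN^2$ by Lemma~\ref{lem:exist}. We apply Lemma~\ref{lem:key} with $\eps=t$ and with
\[
 \kappa=\tfrac12\quad\text{if }\alpha\le\tfrac12,\qquad
 \kappa=\tfrac12(t/T)^{\frac{2\alpha-1}{2-2\alpha}}\quad\text{if }\alpha>\tfrac12 .
\]
In both cases $(\kappa t)^{2-2\alpha}/t\le T^{1-2\alpha}$ and $\log(1/\kappa)\le C\ell(t)^2$. This proves the first assertion.

Now let $G\colon V_\alpha\to HS(E,V_\alpha)$ be continuous. By \eqref{eq:holder}, the linear growth of $G$ and Vitali's theorem, $s\mapsto G(X_s)$ is continuous from $[0,T]$ to $L^p(\Omega;HS(E,V_\alpha))$. Its range is therefore compact. On this space the seminorms
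\[
 \Theta\mapsto\Big\|\int_0^\eps\|K_u\Theta\|_{HS}^2\,du\Big\|_q^{1/2}
\]
are equicontinuous by \eqref{eq:SFHS}, and they tend to zero pointwise as $\eps\to0$ by dominated convergence. So they tend to zero uniformly on compact sets, which shows that $\Gamma_G(\eps)\to0$. Since $\Gamma_G$ is nondecreasing, Lemma~\ref{lem:key} gives
\[
 \limsup_{\eps\searrow0}\,\sup_{t\in\mathcal T}J_G(t,\min(\eps,t))\le CN^2\kappa^{2-2\alpha}\sup_{t\in\mathcal T}t^{1-2\alpha}
\]
for every $\kappa\in(0,\frac12]$. Letting $\kappa\to0$ proves \eqref{eq:Jsmall}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence, uniqueness and (i) are contained in Lemma~\ref{lem:exist}. For $0<\eps\le t\le T$ we have
\begin{equation}\label{eq:split}
 X_t=S_\eps X_{t-\eps}+\mathcal D(t,\eps)+\mathcal M(t,\eps),
\end{equation}
where
\[
 \mathcal D(t,\eps)=\int_0^\eps S_uF(X_{t-u})\,du,\qquad
 \mathcal M(t,\eps)=\int_{t-\eps}^tS_{t-s}B(X_s)\,dW_s .
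\]
We claim that each $\mathcal R\in\{\mathcal D,\mathcal M\}$ satisfies
\begin{equation}\label{eq:claim1}
 \|\mathcal R(t,t)\|_{L^p(\Omega;V_\gamma)}\le CN\ell(t),
\end{equation}
and, under the hypotheses of (iii),
\begin{equation}\label{eq:claim2}
 \lim_{\eps\searrow0}\,\sup_{t\in\mathcal T}\|\mathcal R(t,\min(\eps,t))\|_{L^p(\Omega;V_\gamma)}=0 .
\end{equation}

For the stochastic integral, \eqref{eq:BDG} and $\Lambda^\gamma S_u=S_{u/2}K_u$ give $\|\mathcal M(t,\eps)\|^2_{L^p(\Omega;V_\gamma)}\le CJ_B(t,\eps)$. Both claims follow from Lemma~\ref{lem:J} with $E=U_0$ and $G=B$.

For the drift, suppose first that $\alpha+\beta<1$. As in \cite{kl12} we write
\[
 \mathcal D(t,\eps)=\Lambda^{-1}(I-S_\eps)F(X_t)+\int_0^\eps S_u\big(F(X_{t-u})-F(X_t)\big)\,du .
\]
By Lemma~\ref{lem:sg} and \eqref{eq:holder} with $r=0$, the last integrand has norm at most $CNu^{-\gamma-\beta+1/2}=CNu^{-\alpha-\beta}$ in $L^p(\Omega;V_\gamma)$. Therefore
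\[
 \|\mathcal D(t,\eps)\|_{L^p(\Omega;V_\gamma)}\le\|(I-S_\eps)F(X_t)\|_{L^p(\Omega;V_{\alpha-1/2})}+CN\eps^{1-\alpha-\beta},
\]
which implies \eqref{eq:claim1}. Under the hypotheses of (iii) the set $\{F(X_t):t\in[0,T]\}$ is compact in $L^p(\Omega;V_{\alpha-1/2})$, by the argument in the proof of Lemma~\ref{lem:J}. Since $S$ is strongly continuous on this space, \eqref{eq:claim2} follows.

Suppose next that $\alpha+\beta\ge1$, so that $A^*$ satisfies \eqref{eq:SF}. Put $E=\R$ and $G=\Lambda^{-1/2}F$. Then $G\colon H\to H$ is Lipschitz continuous and $\|G(v)\|_{V_\alpha}=\|F(v)\|_{V_{\alpha-1/2}}$, so Lemma~\ref{lem:J} applies to $G$. For $y\in H$ and $0<h<\eps$, the Cauchy--Schwarz inequality and \eqref{eq:SF} for $A^*$ give
\begin{align*}
 \Big\langle\Lambda^\gamma\int_h^\eps S_uF(X_{t-u})\,du,\,y\Big\rangle_H
 &=\int_h^\eps\big\langle K_uG(X_{t-u}),(\Lambda^{1/2}S_{u/2})^*y\big\rangle_H\,du\\
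 &\le C\|y\|_H\Big(\int_0^\eps\|K_uG(X_{t-u})\|_H^2\,du\Big)^{1/2}.
\end{align*}
We take the supremum over $\|y\|_H\le1$ and let $h\to0$. Lower semicontinuity yields $\|\mathcal D(t,\eps)\|^2_{L^p(\Omega;V_\gamma)}\le CJ_G(t,\eps)$. Both claims again follow from Lemma~\ref{lem:J}.

Assertion (ii) follows from \eqref{eq:split} with $\eps=t$, from \eqref{eq:claim1} and from $\|S_t\xi\|_{V_\gamma}\le M\|\xi\|_{V_\gamma}$.

For (iii) put $X^\eps_t=S_t\xi$ for $t\le\eps$ and $X^\eps_t=S_\eps X_{t-\eps}$ for $t\ge\eps$. The mapping $t\mapsto X^\eps_t$ is continuous from $[0,T]$ to $L^p(\Omega;V_\gamma)$. Indeed, $S$ is strongly continuous on this space, $S_\eps$ is bounded from $H$ to $V_\gamma$, and \eqref{eq:holder} holds. By \eqref{eq:split} and \eqref{eq:claim2}, $X^\eps_t$ converges to $X_t$ in $L^p(\Omega;V_\gamma)$ as $\eps\to0$, uniformly for $t\in\mathcal T\cup\{0\}$. This proves (iii).
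\end{proof}

\end{document}
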